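\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bp}{{\bf p}}\newcommand{\bu}{{\bf u}}\newcommand{\bw}{{\bf w}}
\newcommand{\bv}{{\bf v}}\newcommand{\bj}{{\bf j}}\newcommand{\bk}{{\bf k}}
\newcommand{\nt}{\tilde n}\newcommand{\et}{\tilde\varepsilon}
\newcommand{\cN}{{\cal N}}\newcommand{\cE}{{\cal E}}\newcommand{\cP}{{\cal P}}
\newcommand{\cF}{{\cal F}}\newcommand{\cD}{{\cal D}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\title{Dissipative Two-Fluid Hydrodynamics of a Bose Gas\\ at Finite Counterflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Landau-Khalatnikov equations describe dissipation in a superfluid only when the counterflow of its two components is small. We remove this restriction for a trapped Bose gas obeying the Zaremba-Nikuni-Griffin kinetic equations. The dissipative fluxes are driven by the temperature gradient, the shear rate and a single scalar, which is proportional to the rate at which atoms leave the condensate. The fourteen transport coefficients allowed by symmetry therefore reduce to ten, each a matrix element of the inverse collision operator. For small perturbations of a uniform flow, we prove that the new equations reproduce the conserved densities of the kinetic theory with an error of first order in the wavenumber, uniformly for all times. This holds at every counterflow below the critical velocity, which we obtain in closed form.
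\end{abstract}

\section{INTRODUCTION}

A superfluid can stream through its own normal component at a velocity $\bw=\bv_s-\bv_n$ and still be in equilibrium. Landau's ideal two-fluid equations allow for a finite value of this counterflow. The dissipative terms added by Khalatnikov \cite{Khal} do not. His thermal conductivity $\kappa$, shear viscosity $\eta$ and second viscosities $\zeta_i$ describe an isotropic medium, and belong to the limit $w\to0$. In liquid $^4$He this is seldom a limitation, since vortices usually appear far below the speed of sound. In an atomic gas the speed of sound is a few millimeters per second, and a comparable counterflow is easily produced by displacing the condensate or rotating the thermal cloud.

The general form of the dissipative terms at finite $w$ was worked out by Clark and Putterman \cite{Put}, who found thirteen coefficients. Bhattacharya, Bhattacharyya and Minwalla \cite{BBM} later corrected the count to fourteen and computed the coefficients for a holographic superfluid (see also Ref.~\cite{Herzog}). They remarked that they knew of no derivation of this theory from a Boltzmann equation.

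The kinetic theory of Bose gases has developed separately. Kirkpatrick and Dorfman \cite{KD} obtained the Landau-Khalatnikov (LK) equations for a uniform gas. For a trapped gas, Zaremba, Nikuni and Griffin (ZNG) \cite{ZNG} obtained the ideal equations. Nikuni and Griffin \cite{GN,NG} added the dissipative terms, keeping only first order in the velocities. Later work includes a formal Euler limit \cite{All}, a formal Navier-Stokes limit in which collisions with the condensate are treated as weak \cite{JT}, and linear theories of the modes of a gas at rest \cite{RG,HWN}. To our knowledge, none of this work gives the dissipative theory of Refs.~\cite{Put,BBM}, or bounds the error of the dissipative two-fluid equations.

This article supplies both for the ZNG model. Section 2 collects the properties of the collision operator that we need. In Section 3 we carry out the Chapman-Enskog expansion in a trap, with no expansion in $w$ and no assumption on the relative strength of the two kinds of collisions. Like those of Refs.~\cite{KD,NG}, this nonlinear derivation is a formal expansion in gradients. In Section 4 we prove an error bound for its linearization about a uniform flow. We set $\hbar=k_B=1$ throughout.

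\section{KINETIC EQUATIONS WITH COUNTERFLOW}

In the ZNG model \cite{ZNG}, the condensate has density $n_c$ and an irrotational velocity $\bv_s$. The thermal atoms have distribution $f$ and density $\nt=\int_p f$, where $\int_p=\int d\bp/(2\pi)^3$. In a static trap $V$ the equations of motion are
\begin{gather}
\partial_t n_c+\nabla\cdot(n_c\bv_s)=-\Gamma_{12},\qquad
m\partial_t\bv_s=-\nabla\varepsilon_c, \label{cond}\\
\cD f\equiv\partial_t f+\frac{\bp}{m}\cdot\nabla f-\nabla U\cdot\nabla_p f=C_{22}+C_{12}. \label{kin}
\end{gather}
Here $n=n_c+\nt$, $U=V+2gn$, $g=4\pi a/m$ and $\Gamma_{12}=\int_pC_{12}$. A thermal atom has energy $\et=p^2/2m+U$. A condensate atom has energy $\varepsilon_c=\mu_c+mv_s^2/2$, with
\begin{equation}
\mu_c=-\frac{\nabla^2\sqrt{n_c}}{2m\sqrt{n_c}}+V+gn_c+2g\nt. \label{mu}
\end{equation}
The collision integrals are
\begin{align*}
C_{22}(\bp_1)&=\frac{2g^2}{(2\pi)^5}\int d\bp_2d\bp_3d\bp_4\,\delta_{22}
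\,[(1+f_1)(1+f_2)f_3f_4-f_1f_2(1+f_3)(1+f_4)],\\
C_{12}(\bp)&=\frac{2g^2n_c}{(2\pi)^2}\int d\bp_1d\bp_2d\bp_3\,\delta_{12}
\,[\delta(\bp-\bp_1)-\delta(\bp-\bp_2)-\delta(\bp-\bp_3)]\\
&\qquad\times[(1+f_1)f_2f_3-f_1(1+f_2)(1+f_3)],
\end{align*}
where
\begin{align*}
\delta_{22}&=\delta(\bp_1+\bp_2-\bp_3-\bp_4)\,\delta(\et_1+\et_2-\et_3-\et_4),\\
\delta_{12}&=\delta(m\bv_s+\bp_1-\bp_2-\bp_3)\,\delta(\varepsilon_c+\et_1-\et_2-\et_3).
\end{align*}
The first term of (\ref{mu}) is the quantum pressure. It is of second order in gradients, and we omit it until Section 4.

For any temperature $T=1/\beta$ and velocity $\bv_n$, both integrals vanish on
\begin{equation}
f^0=\frac1{e^{\beta E}-1},\qquad
E=\et-\varepsilon_c-\bv_n\cdot(\bp-m\bv_s)=\frac{u^2}{2m}+\Delta, \label{f0}
\end{equation}
where $\bu=\bp-m\bv_n$ and $\Delta=gn_c-mw^2/2$. With $\lambda=(2\pi/mT)^{1/2}$, the density, kinetic pressure, susceptibility and entropy density of the cloud are
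\[
\nt=\frac{{\rm Li}_{3/2}}{\lambda^3},\qquad
\tilde P=\frac{T\,{\rm Li}_{5/2}}{\lambda^3},\qquad
\chi=\frac{\beta\,{\rm Li}_{1/2}}{\lambda^3},\qquad
Ts=\tfrac52\tilde P+\nt\Delta,
\]
the polylogarithms being evaluated at $e^{-\beta\Delta}$. We assume that $\Delta>0$ and $g\chi<1$. Both conditions will turn out to be weaker than stability. In the scalar product $\la\phi,\psi\ra=\int_pf^0(1+f^0)\phi^*\psi$, integration by parts gives
\begin{equation}
\la1,1\ra=T\chi,\qquad
\Big\la1,\frac{u^2}{2m}\Big\ra=\tfrac32T\nt,\qquad
\Big\la\frac{u^2}{2m},\frac{u^2}{2m}\Big\ra=\tfrac{15}4T\tilde P. \label{mom}
\end{equation}

The constraint $\delta_{12}$ moves with the condensate, so some care is needed in linearizing. We write
\begin{equation}
\ln\frac f{1+f}=-\beta E+\psi, \label{psi}
\end{equation}
where $E$ is the first expression in (\ref{f0}), formed with the \emph{actual} $\et$, $\varepsilon_c$ and $\bv_s$. Then $E$ is conserved in every collision, and the gain and loss terms differ only through $\psi$. To first order, $C_{22}+C_{12}=-f^0(1+f^0)L\psi$, where $L$ is the symmetric operator with
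\begin{align}
\la\psi,L\psi\ra&=\frac{g^2}{2(2\pi)^8}\int\delta_{22}\,f_1^0f_2^0(1+f_3^0)(1+f_4^0)\,|\psi_1+\psi_2-\psi_3-\psi_4|^2\nonumber\\
&\quad+\frac{2g^2n_c}{(2\pi)^5}\int\delta_{12}\,(1+f_1^0)f_2^0f_3^0\,|\psi_2+\psi_3-\psi_1|^2. \label{L}
\end{align}
The integrals run over all momenta. The operator $L$ annihilates the four-dimensional space
\[
\cN={\rm span}\{E,\ \bu-m\bw\},
\]
which does not contain the constant function. Let $Q$ be the orthogonal projector onto $\cN^\perp$, and put $\|\psi\|_*^2=\la\psi,(1+u)\psi\ra$ in some fixed units. We shall need the bounds
\begin{equation}
c\,\|Q\psi\|_*^2\le\la\psi,L\psi\ra\le C\,\|\psi\|_*^2. \label{gap}
\end{equation}
Here and below, $c$ and $C$ are positive constants depending only on the equilibrium state.

To prove (\ref{gap}), note that $f^0$ lies between two multiples of the Maxwellian and that $1+f^0$ is bounded, since $\Delta>0$. The first integral in (\ref{L}) is therefore comparable with that of classical hard spheres. The latter is known \cite{Mouhot} to be bounded above and below by multiples of the squared distance, in the norm $\|\cdot\|_*$, from $\psi$ to ${\rm span}\{1,\bu,u^2\}$.

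In the second integral put $\bp_i'=\bp_i-m\bv_s$. The constraints become $\bp_1'=\bp_2'+\bp_3'$ and $\bp_2'\cdot\bp_3'=mgn_c$, and the weight is at most $Ce^{-\beta E_1}=Ce^{-\beta E_2}e^{-\beta E_3}$. At fixed $\bp_1'$, the integral of $\delta_{12}$ runs over a sphere and is at most $\pi mp_1'$. At fixed $\bp_2'$, the integral of $\delta_{12}e^{-\beta E_3}$ runs over a plane and is at most
\[
\frac C{p_2'}\exp\Big[-\frac{\beta m}2\Big(\frac{gn_c}{p_2'}+\bw\cdot\hat\bp_2'\Big)^2\Big],
\]
which is bounded. The same holds at fixed $\bp_3'$, and the upper bound in (\ref{gap}) follows.

For the lower bound, the hard-sphere result allows us to write $\psi=\psi_0+\psi_\cN+r$, with $\psi_0$ constant, $\psi_\cN\in\cN$ and $\|r\|_*^2\le C\la\psi,L\psi\ra$. Then
\[
|\psi_0|^2\la1,L1\ra\le2\la\psi,L\psi\ra+2\la r,Lr\ra\le C\la\psi,L\psi\ra .
\]
Since $\la1,L1\ra\equiv n_c/\tau_{12}$ is positive, this proves (\ref{gap}). In particular $L$ is invertible on $\cN^\perp$, and $L^{-1}$ maps polynomials in $\cN^\perp$ to functions of finite norm $\|\cdot\|_*$.

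\section{TWO-FLUID HYDRODYNAMICS WITH COUNTERFLOW}

Equations (\ref{cond}) and (\ref{kin}) imply the conservation laws
\begin{equation}
\begin{aligned}
m\partial_tn+\nabla\cdot\bj&=0,&\qquad m\partial_t\bv_s+\nabla\varepsilon_c&=0,\\
\partial_t\bj+\nabla\cdot\Pi&=-n\nabla V,&\qquad \partial_te+\nabla\cdot{\bf J}&=0.
\end{aligned}\label{cons}
\end{equation}
With the interaction energy $e_I=g(\frac12n_c^2+2n_c\nt+\nt^2)$, the densities and fluxes are
\begin{equation}
\begin{aligned}
\bj&=mn_c\bv_s+\int_p\bp f,&
e&=\tfrac12mn_cv_s^2+\int_p\frac{p^2}{2m}f+nV+e_I,\\
{\bf J}&=\varepsilon_cn_c\bv_s+\int_p\et\,\frac{\bp}mf,\quad&
\Pi_{ij}&=mn_cv_{si}v_{sj}+\int_p\frac{p_ip_j}mf+e_I\delta_{ij}.
\end{aligned}\label{flux}
\end{equation}
Inserting $f^0$ gives Landau's ideal equations, with $\rho_s=mn_c$ and $\rho_n=m\nt$ \cite{ZNG}.

To go further, we define the hydrodynamic fields as those of the local equilibrium state that has the actual values of $n$, $\bv_s$, $\bj$ and $e$. Write $f=f^0+f^0(1+f^0)\varphi$ and $h=g\la1,\varphi\ra$. Matching $n$ means that the actual condensate density is $n_c-h/g$. Matching $\bj$ and $e$ then means that $\varphi$ is orthogonal to $\bp-m\bv_s$ and to $\et-\varepsilon_c$. Thus
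\begin{equation}
\varphi\perp\cN,\qquad\psi=\varphi-\beta h, \label{match}
\end{equation}
where the second relation follows from (\ref{psi}).

To first order in gradients, the kinetic equation reads
\begin{equation}
L\psi=-X,\qquad X=\frac{\cD f^0}{f^0(1+f^0)}=-\cD(\beta E). \label{CE}
\end{equation}
It implies $\Gamma_{12}=\la1,X\ra$ and $X\perp\cN$. Together with (\ref{cond}), these conditions are the ideal equations, which fix the time derivatives in $X$. Since $X=QX$, we need $X$ only up to elements of $\cN$. This is what makes the calculation manageable at finite $w$.

Let $d=\partial_t+\bv_n\cdot\nabla$. From $\cD\bu=-m\,d\bv_n-(\bu\cdot\nabla)\bv_n-\nabla U$ we find
\begin{equation}
TX=\frac ET\Big(dT+\frac{\bu}m\cdot\nabla T\Big)+\frac{u_iu_j}m\partial_jv_{ni}
+\bu\cdot\boldsymbol\alpha-d\Delta, \label{X1}
\end{equation}
with $\boldsymbol\alpha=d\bv_n+\nabla(U-\Delta)/m$. We denote the symmetric traceless part of a tensor by braces, and introduce
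\begin{equation}
D_{ij}=\{\partial_iv_{nj}\},\qquad
{\bf b}_q=\frac{\bu}m\Big(\frac{u^2}{2m}-\frac{5\tilde P}{2\nt}\Big),\qquad
b_{\Sigma,ij}=\frac{\{u_iu_j\}}m .
\end{equation}
By (\ref{mom}), ${\bf b}_q$ and $b_\Sigma$ are orthogonal to $1$, $\bu$ and $u^2$. We also have
\begin{equation}
\frac{E\bu}m={\bf b}_q+\frac{Ts}{m\nt}\,\bu,\qquad
\frac{u_iu_j}m=b_{\Sigma,ij}+\tfrac23(E-\Delta)\delta_{ij}. \label{split}
\end{equation}
After using (\ref{split}) in (\ref{X1}), we may replace $E$ by $0$ and $\bu$ by $m\bw$ in the terms linear in them. Up to an element of $\cN$,
\begin{equation}
TX\simeq{\bf b}_q\cdot\frac{\nabla T}T+b_\Sigma:D+\frac s{\nt}\,\bw\cdot\nabla T
-\tfrac23\Delta\,\nabla\cdot\bv_n+m\bw\cdot\boldsymbol\alpha-d\Delta. \label{X2}
\end{equation}

The last two terms are evaluated with (\ref{cond}). Since $U-\Delta=\mu_c+mw^2/2$, the equation for $\bv_s$ gives $\boldsymbol\alpha=-d\bw-(\bw\cdot\nabla)\bv_s+\frac12\nabla w^2$. Hence
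\begin{align*}
m\bw\cdot\boldsymbol\alpha&=-d(\tfrac12mw^2)-m\,\bw\cdot D\cdot\bw-\tfrac13mw^2\,\nabla\cdot\bv_n,\\
-d\Delta&=d(\tfrac12mw^2)+g\big[\nabla\cdot(n_c\bw)+n_c\nabla\cdot\bv_n+\Gamma_{12}\big].
\end{align*}
The time derivatives cancel. The terms of (\ref{X2}) that do not depend on $\bu$ add up to $g(\Theta+\Gamma_{12})$, where
\begin{equation}
\Theta=\nabla\cdot(n_c\bw)+\tfrac13n_c\nabla\cdot\bv_n
-\frac mg\,\bw\cdot D\cdot\bw+\frac s{g\nt}\,\bw\cdot\nabla T. \label{Theta}
\end{equation}
The first two terms are those of Ref.~\cite{NG}, and the last two are new. The coefficient of the shear term is $3w^2/c_0^2$ times that of the dilatation term, where $c_0=(gn_c/m)^{1/2}$ is the Bogoliubov speed. It is therefore not small when $w$ is comparable with $c_0$.

Applying $Q$ to (\ref{X2}) and taking the scalar product with $1$, we obtain $\Gamma_{12}=g\chi_*(\Theta+\Gamma_{12})$, with $\chi_*=\beta\la Q1,Q1\ra\le\chi$. The rate at which atoms leave the condensate is thus
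\begin{equation}
\Gamma_{12}=\sigma\Theta,\qquad\sigma=\frac{g\chi_*}{1-g\chi_*}. \label{Gamma}
\end{equation}
The quantity $T\chi_*$ is the squared distance from $1$ to $\cN$. Minimizing with the help of (\ref{mom}), one finds
\begin{equation}
\frac1{\chi_*}=\frac{15\tilde P+12\nt\Delta+4\chi\Delta^2}{15\tilde P\chi-9\nt^2}+\frac{mw^2}{\nt}.
\end{equation}
With $b_0=g(1+\sigma)Q1$, the source term in (\ref{CE}) takes the final form
\begin{equation}
TX=b_0\Theta+{\bf b}_q\cdot\frac{\nabla T}T+b_\Sigma:D. \label{X3}
\end{equation}

We next turn to the fluxes. From (\ref{match}) we have $h=g\la Q1,\psi\ra+g\chi_*h$, so that $h=\la b_0,\psi\ra$. We define also
\[
{\bf q}=\la{\bf b}_q,\varphi\ra=\la{\bf b}_q,\psi\ra,\qquad
\Sigma=\la b_\Sigma,\varphi\ra=\la b_\Sigma,\psi\ra .
\]
The orthogonality in (\ref{match}) gives $\la\bu,\varphi\ra=m\bw h/g$ and $\la E,\varphi\ra=0$. Varying (\ref{mu}) and (\ref{flux}) at fixed $n$ and $\bv_s$, we then find
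\begin{gather*}
\delta\varepsilon_c=h,\qquad
\delta\Pi_{ij}=\Big\la\frac{u_iu_j}m,\varphi\Big\ra+h\Big(n_c\delta_{ij}-\frac mgw_iw_j\Big),\\
\delta{\bf J}=\Big\la\frac{E\bu}m,\varphi\Big\ra+hn_c\bw+\delta\Pi\cdot\bv_n .
\end{gather*}
By (\ref{split}), these become
\begin{equation}
\begin{aligned}
\delta\varepsilon_c&=h,\\
\delta\Pi_{ij}&=\Sigma_{ij}+h\Big(\tfrac13n_c\delta_{ij}-\frac mg\{w_iw_j\}\Big),\\
\delta{\bf J}&={\bf q}+h\Big(n_c+\frac{Ts}{g\nt}\Big)\bw+\delta\Pi\cdot\bv_n .
\end{aligned}\label{diss}
\end{equation}

We collect the nine fluxes $I_a=(h,{\bf q},\Sigma)$, the nine forces $F_a=(\Theta,\nabla T/T,D)$ and the nine functions $b_a=(b_0,{\bf b}_q,b_\Sigma)$, using an orthonormal basis of traceless tensors. Solving (\ref{CE}) gives
\begin{equation}
I_a=-\sum_{a'}M_{aa'}F_{a'},\qquad M_{aa'}=\beta\,\la b_a,L^{-1}b_{a'}\ra. \label{M}
\end{equation}
The $b_a$ are linearly independent polynomials in $\cN^\perp$. By (\ref{gap}), the matrix $M$ is finite, symmetric and positive definite.

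These equations have an exact entropy law. The relation $T\delta s=\int_pE\,\delta f$ can be written as
\[
T\delta s=\delta e-\bv_n\cdot\delta\bj-(\varepsilon_c-m\bv_n\cdot\bv_s)\delta n-mn_c\bw\cdot\delta\bv_s .
\]
The ideal fluxes contribute $-\nabla\cdot(s\bv_n)$ to $\partial_ts$, this being the condition $\la E,X\ra=0$. Adding the contribution of (\ref{diss}), we obtain
\begin{equation}
\partial_ts+\nabla\cdot\Big(s\bv_n+\frac{\bf q}T+\frac{hs}{g\nt}\,\bw\Big)
=\frac1T\sum_{aa'}F_aM_{aa'}F_{a'}\ \ge0. \label{H}
\end{equation}

It remains to count the coefficients. The operator $L$ is invariant under rotations about $\bw$ and reflections in planes containing $\bw$. Hence $M$ splits into three symmetric blocks:
\begin{itemize}
\item a $3\times3$ block for the scalars $\Theta$, $\hat\bw\cdot\nabla T$ and $\hat\bw\cdot D\cdot\hat\bw$;
\item a $2\times2$ block for the transverse parts of $\nabla T$ and $D\cdot\hat\bw$;
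\item a single viscosity for shear in the plane normal to $\bw$.
\end{itemize}
This makes $6+3+1=10$ coefficients. In a general superfluid, $\nabla\cdot\bv_n$ and $\nabla\cdot(\rho_s\bw)$ enter independently. The first block is then $4\times4$, which gives the fourteen coefficients of Ref.~\cite{BBM}. In the ZNG gas this larger block has an exact null vector, and that accounts for the four missing coefficients.

We can now state our first result. \emph{To first order in gradients and to all orders in the counterflow, the ZNG gas obeys the conservation laws (\ref{cons}) with the dissipative fluxes (\ref{diss}) and (\ref{M}). Its entropy production vanishes if and only if $\nabla T$, $D$ and $\Theta$ all vanish.} The trap does not enter the constitutive relations. They apply inside the condensate wherever the fields vary slowly over a mean free path.

At $w=0$ the matrix $M$ is isotropic. We recover the LK equations, with $\kappa$ and $\eta$ given by the vector and tensor elements of $M$, and
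\[
\zeta_1=\zeta_4=\frac{n_cM_{00}}{3m},\qquad\zeta_2=\frac{n_c^2M_{00}}9,\qquad\zeta_3=\frac{M_{00}}{m^2}.
\]
These are the ratios found in Ref.~\cite{NG}. At any $w$, the Schwarz inequality gives $M_{00}\ge\beta\la1,b_0\ra^2/\la1,L1\ra=T\sigma^2\tau_{12}/n_c$. The right side is the value obtained when $\psi$ is approximated by a constant.

At finite $w$ one might hope to keep the LK form and let its coefficients depend on $w$. This is not possible in general. In that form the entropy production contains no product of $\nabla\cdot(n_c\bw)$ with $D$ or with $\nabla T$. In (\ref{H}) the coefficients of these two products are nonzero multiples of
\begin{equation}
\begin{gathered}
\la Q1,L^{-1}b_{\Sigma,ij}\ra-(1+\sigma)\,m\{w_iw_j\}\,\la Q1,L^{-1}Q1\ra,\\
\la Q1,L^{-1}{\bf b}_q\ra+(1+\sigma)\,\frac{Ts}{\nt}\,\bw\,\la Q1,L^{-1}Q1\ra .
\end{gathered}\label{cross}
\end{equation}
Let us vary $n_c$ at fixed $T$, $gn_c$ and $\bw\ne0$. Then $Q$, $s$, $\nt$ and $\chi_*$ are fixed, and $L/g^2$ is linear in $n_c$. By (\ref{gap}), the matrix elements in (\ref{cross}) are analytic for all $n_c>0$. The factor $1+\sigma$, on the other hand, has a pole at the value of $n_c$ where $g\chi_*=1$. Both expressions have a nonzero residue there, so neither vanishes identically. Apart from isolated values of $n_c$, compression of the superfluid is thus coupled both to shear and to heat flow.

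\section{ACCURACY OF THE TWO-FLUID EQUATIONS}

We now test these equations against the kinetic theory. Consider a uniform gas with $V=0$, $\bv_n=0$ and $\bv_s=\bw$, and restore the quantum pressure. A perturbation proportional to $e^{i\bk\cdot{\bf r}}$, with $k>0$, is specified by
\[
x=(\delta n,v,\varphi),\qquad\delta\bv_s=v\hat\bk,\qquad\delta f=f^0(1+f^0)\varphi .
\]
The function $\varphi$ is now unconstrained, with $\delta\nt=\la1,\varphi\ra$ and $\delta n_c=\delta n-\delta\nt$. We extend the scalar product and the norm $\|\cdot\|_*$ to such triples by using the Euclidean product for the first two entries.

Write $w_k=\bw\cdot\hat\bk$, $p_k=\bp\cdot\hat\bk$ and $g_k=g+k^2/(4mn_c)$. The variations of the condensate energy and current, and the function $\psi$ of (\ref{psi}), are
\begin{gather*}
\delta\varepsilon_c=g_k\delta n_c+2g\delta\nt+mw_kv,\qquad
\delta j_c=w_k\delta n_c+n_cv,\\
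\psi=\varphi+\beta(2g\delta n-\delta\varepsilon_c).
\end{gather*}
The linearized ZNG equations read
\begin{equation}
\begin{gathered}
\partial_t\delta n=-ik\big(\delta j_c+\la p_k/m,\psi\ra\big),\qquad
m\partial_tv=-ik\,\delta\varepsilon_c,\\
\partial_t\varphi=-ik\frac{p_k}m(\psi+\beta\delta\varepsilon_c)-L\psi .
\end{gathered}\label{lin}
\end{equation}
We define $G_kx=(\delta\varepsilon_c,\,m\delta j_c,\,T\psi)$. Then (\ref{lin}) takes the form
\begin{equation}
\partial_tx=Ax,\qquad A=-(ikK+\Lambda)G_k, \label{A}
\end{equation}
where, for $y=(y^{(1)},y^{(2)},y^{(3)})$,
\begin{gather*}
Ky=\frac1m\Big(y^{(2)}+\beta\la p_k,y^{(3)}\ra,\ \ y^{(1)},\ \ \beta p_k(y^{(1)}+y^{(3)})\Big),\\
\Lambda y=(0,\,0,\,\beta Ly^{(3)}).
\end{gather*}
The operators $G_k$, $K$ and $\Lambda$ are all symmetric.

Let $\varphi'$ be the part of $\varphi$ orthogonal to $1$. Completing squares, we find that $\cF(x)=\la x,G_kx\ra$ equals
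\begin{equation}
\cF=T\la\varphi',\varphi'\ra+\frac{1+2g\chi}\chi\Big|\delta\nt+\frac{2g\chi}{1+2g\chi}\delta n_c\Big|^2
+\frac m{n_c}|\delta j_c|^2+\gamma_k|\delta n_c|^2, \label{F}
\end{equation}
with
\begin{equation}
\gamma_k=g\,\frac{1-2g\chi}{1+2g\chi}+\frac{k^2}{4mn_c}-\frac{mw_k^2}{n_c}.
\end{equation}
The operator $G_k$ acts on $\varphi'$ as multiplication by $T$, and maps the remaining three-dimensional space into itself. For $\gamma_k\ne0$ it is therefore bounded and invertible, both in $\|\cdot\|$ and in $\|\cdot\|_*$.

The operators $K$ and $\Lambda$ define bounded forms in $\|\cdot\|_*$, and by (\ref{gap}) $\Lambda$ is coercive up to a term of finite rank. In the scalar product (\ref{F}) with $\gamma_k$ replaced by $|\gamma_k|$, the operator $-A$ thus comes from a closed sectorial form. It follows \cite{Kato} that $e^{tA}$ is well defined for $t\ge0$, and that $z_0-A$ has a bounded inverse for large real $z_0$. Along any solution,
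\begin{equation}
\frac{d\cF}{dt}=-2T\la\psi,L\psi\ra. \label{dF}
\end{equation}

A key fact is that \emph{for $\gamma_k\ne0$, every eigenmode dissipates}. Suppose that $Ax=zx$ with $\psi\in\cN$. The last of Eqs.~(\ref{lin}) becomes an identity between polynomials in $\bp$,
\[
(z+ikp_k/m)(\psi+\beta\delta\varepsilon_c)=2z\beta g\,\delta n .
\]
The right side is constant, so $\psi+\beta\delta\varepsilon_c=0$ and $z\,\delta n=0$. Since $1\notin\cN$, both $\psi$ and $\delta\varepsilon_c$ vanish. If $z\ne0$, Eqs.~(\ref{lin}) now give $x=0$. If $z=0$, they give $\delta j_c=0$, so that $G_kx=0$ and again $x=0$. By (\ref{dF}), every eigenmode therefore satisfies
\begin{equation}
({\rm Re}\,z)\,\cF(x)<0. \label{sign}
\end{equation}
The same argument applies when the quantum pressure is left out, with $\gamma_0$ in place of $\gamma_k$.

This settles which flows are stable. If $\gamma_k>0$, then $\cF$ is a squared norm that never increases. If $\gamma_k<0$, a fixed-point argument due to Krein \cite{AI} produces a growing mode, as follows. The bounded operator $S=(z_0+A)(z_0-A)^{-1}$ satisfies $\cF(Sx)\le\cF(x)$, by (\ref{dF}). It annihilates no nonzero $x$ with $\cF(x)\le0$, since such an $x$ would be an eigenmode with $z=-z_0$, contrary to (\ref{sign}). By (\ref{F}), every nonzero vector with $\cF\le0$ has $\delta n_c\ne0$. Hence $x\mapsto Sx/\delta n_c(Sx)$ is a weakly continuous map of the set $\{\cF\le0,\ \delta n_c=1\}$ into itself. This set is convex and weakly compact, so the Schauder-Tychonoff theorem gives a fixed point. The fixed point is an eigenmode of $A$, and (\ref{sign}) shows that it grows.

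The uniform flow is thus stable at all wavevectors for $w<w_c$ and unstable for $w>w_c$, where
\begin{equation}
mw_c^2=gn_c\,\frac{1-2g\chi}{1+2g\chi}\,,\qquad\chi\ \text{evaluated at}\ \Delta=gn_c-\tfrac12mw_c^2. \label{wc}
\end{equation}
At fixed $n_c$ and $T$ the right side decreases with $w_c$, so there is a unique root provided that $2g\chi<1$ in the gas at rest. The collision rates do not enter. A subsonic critical velocity was found earlier in a collisionless approximation by Navez and Graham \cite{NaG}. Its thermodynamic origin is discussed in Refs.~\cite{AM,GMS}. We need (\ref{wc}) here to fix the range of the error bound, and we assume from now on that $w<w_c$.

Let $G$ be $G_k$ without the quantum pressure, so that $G\ge c>0$ for every direction $\hat\bk$. Let $\cP$ be the orthogonal projector onto the six-dimensional space $\cE=\ker\Lambda$. The vector $\cP x$ records $\delta n$, $v$ and the components of $\varphi$ along $\cN$. By (\ref{flux}), this is equivalent to specifying the conserved densities $\delta n$, $\delta\bv_s$, $\delta\bj$ and $\delta e$. On $\cE$ we define
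\begin{equation}
H=\cP G^{-1}\cP,\qquad B=K-G^{-1}H^{-1}\cP K .
\end{equation}
The matrix $H$ is positive definite, and $\cP B=0$.

The steps of Section 3 can now be written in this notation. A local equilibrium state has $\psi\in\cN$. It is therefore of the form $x_0=G^{-1}y_0$ with $y_0\in\cE$, and its conserved densities are $Hy_0$. The ideal equations are $H\partial_ty_0=-ik\cP Ky_0$. With this time derivative, $\partial_tx_0+ikKy_0=ikBy_0$, which is the source $(0,0,X)$. The conditions (\ref{match}) and (\ref{CE}) on the correction $x_1=G^{-1}y_1$ read $\cP x_1=0$ and $\Lambda y_1=-ikBy_0$. Their solution is
\begin{equation}
y_1=-ik\,(1-H^{-1}\cP G^{-1})\,\Lambda^{-1}By_0 . \label{y1}
\end{equation}
The conservation laws evaluated on $x_0+x_1$ are $H\partial_ty_0=-ik\cP K(y_0+y_1)$. Hence the linearization of (\ref{cons}), (\ref{diss}) and (\ref{M}) is
\begin{equation}
\partial_ty_0=A_0y_0,\qquad A_0=-H^{-1}\big(ik\,\cP K\cP+k^2B^\dagger\Lambda^{-1}B\big). \label{TF}
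\end{equation}

We first show that all solutions of (\ref{TF}) decay, by an argument of the type introduced by Shizuta and Kawashima \cite{SK}. For $y\in\cE$ we claim that
\begin{equation}
\int_0^1\big\|B\exp(-i\theta H^{-1}\cP K\cP)\,y\big\|^2d\theta\ge c\,\|y\|^2 . \label{obs}
\end{equation}
The vectors for which the integral vanishes form an invariant subspace of $H^{-1}\cP K\cP$ contained in $\ker B$. If this subspace were nonzero, it would contain a vector $y\neq 0$ with $\cP Ky=\nu Hy$ and $By=0$. Then $Ky=\nu G^{-1}y$, and $G^{-1}y$ would be an eigenmode without dissipation, which we have excluded. This proves (\ref{obs}). The constant is uniform in $\hat\bk$ by continuity and compactness.

Now $W=\la y_0,Hy_0\ra$ obeys
\[
\frac{dW}{dt}=-2k^2\la By_0,\Lambda^{-1}By_0\ra\le-ck^2\|By_0\|^2 ,
\]
where the inequality holds because $By_0$ lies in a fixed finite-dimensional space of polynomials. Over a time $1/k$, the solution differs from the ideal one by a relative amount $O(k)$. Hence (\ref{obs}) gives $W(t+1/k)\le(1-ck)W(t)$ for all $k$ below some $k_0$, and so
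\begin{equation}
\|y_0(t)\|\le Ce^{-ck^2t}\|y_0(0)\|. \label{decay}
\end{equation}

Next we insert $x_a=x_0+x_1$ into the full equation (\ref{A}). Write $G_k=G+k^2G'$, where $G'x=(1,0,-1)\,\delta n_c/(4mn_c)$. The residual $\partial_tx_a-Ax_a$ is the sum of
\begin{align*}
r_1&=G^{-1}\big(\partial_ty_0+ikH^{-1}\cP Ky_0\big)+\partial_tx_1+ikKy_1+k^2\Lambda G'x_a,\\
r_2&=ik^3KG'x_a .
\end{align*}
Equation (\ref{TF}) says precisely that $\cP r_1=0$. By (\ref{gap}) and (\ref{y1}), $\|y_1\|_*\le Ck\|y_0\|$. It follows that each term of $r_1$, paired with a vector $y$, is bounded by $Ck^2\|y_0\|\,\|y\|_*$. We may replace $y$ by $(1-\cP)y$ in the sum and use (\ref{gap}) again, to obtain
\[
|\la y,r_1\ra|\le Ck^2\|y_0\|\,\la y,\Lambda y\ra^{1/2},\qquad\|r_2\|\le Ck^3\|y_0\| .
\]

Let $x(t)$ be the exact solution with $x(0)=x_0(0)$. Put $\xi=x-x_a$ and $y=G_k\xi$. Then
\[
\frac d{dt}\cF(\xi)=-2\la y,\Lambda y\ra-2\,{\rm Re}\la y,r_1+r_2\ra
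\le Ck^4\|y_0\|^2+Ck^3\|y_0\|\,\|\xi\| .
\]
By (\ref{decay}), integration over all times costs only a factor $C/k^2$. Since $\|\xi(0)\|\le Ck\|y_0(0)\|$, we get
\[
\sup_t\|\xi\|^2\le Ck^2\|y_0(0)\|^2+Ck\|y_0(0)\|\sup_t\|\xi\| .
\]
Therefore $\sup_t\|\xi\|\le Ck\|y_0(0)\|$. The correction $x_1$ is of the same order, so that in operator norm
\begin{equation}
\sup_{t\ge0}\big\|e^{tA}G^{-1}\cP-G^{-1}e^{tA_0}\cP\big\|\le Ck . \label{prep}
\end{equation}

Finally, we remove the assumption that the gas starts in local equilibrium. The proof of (\ref{prep}) also holds with $K$ replaced by $-K$. Denote the resulting generators by $A^-$ and $A_0^-$. They satisfy $A^\dagger=G_kA^-G_k^{-1}$ and $(A_0^-)^\dagger=HA_0H^{-1}$. The evolution $e^{tA^-}$ is bounded uniformly in $t$, and $G_k-G=O(k^2)$. Hence (\ref{prep}) gives $e^{tA^\dagger}\cP=e^{tA_0^-}\cP+O(k)$, whose adjoint is
\[
\cP e^{tA}=He^{tA_0}H^{-1}\cP+O(k),
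\]
uniformly in $t$.

This is our second result. \emph{For every uniform state with $w<w_c$ there are constants $k_0$ and $C$ with the following property. Let $0<k\le k_0$, and let $x(t)$ be any solution of the linearized ZNG equations, including both collision integrals and the quantum pressure. Let $Hy_0(t)$ be the solution of the linearized two-fluid equations with the same initial conserved densities. Then}
\begin{equation}
\sup_{t\ge0}\|\cP x(t)-Hy_0(t)\|\le Ck\,\|x(0)\| . \label{main}
\end{equation}
By Parseval's theorem, the corresponding mean-square bound holds for any superposition of long waves. The dissipative terms change the solution by an amount of order one at times $t\sim k^{-2}$, so (\ref{main}) tests them as well as the ideal terms. At $w=0$ it justifies the LK equations themselves, in the way that the work of Ellis and Pinsky \cite{EP} justifies the linearized Navier-Stokes equations for a classical gas.

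In conclusion, we have extended the microscopic derivation of dissipative two-fluid hydrodynamics to finite counterflow, and have proved its accuracy in the linear regime up to the critical velocity. These results concern the ZNG model, whose Hartree-Fock spectrum requires $gn_c\ll T$, and they exclude vortices. The bound (\ref{main}) is for a uniform background, and does not cover the edge of a trapped condensate. We have expressed the ten coefficients through $L^{-1}$ but have not evaluated them numerically. One prediction needs no such evaluation. According to (\ref{Theta}) and (\ref{Gamma}), shear or a temperature gradient along the counterflow transfers atoms between the two components at a rate fixed by thermodynamics alone.

\end{document}
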